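\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Stable $f(R)$ halos: sharp bounds on rotation curves and gravitational lensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Flat rotation curves have been reproduced with several particular $f(R)$ theories, but the stability of these halos has been judged only by the sign of $f_{RR}$. Here we treat all $f$ with $f_{RR}\neq0$, of either sign. An exact identity removes $f$ from the equation for radial perturbations and shows that the known power law halos are unstable. In the weak field regime, with the scalaron kept nonlinear, we prove that the rotation curve of a stable isolated spherical galaxy has no flat part outside the matter, however short. We bound the whole curve by the matter distribution alone, with optimal coefficients and exponents. The bound is approached by stable halos with $f_{RR}<0$, which exceed the usual $4/3$ limit on the force. The slowest possible decline is $v\propto r^{-0.457}$, and an integrated form of this law holds without any symmetry. Finally the ratio of dynamical to lensing mass is bounded.
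\end{abstract}

\section{Introduction}
The velocities of galaxies in clusters \cite{zw}, and of stars and gas in spiral galaxies \cite{rubin}, are too large for the visible mass. In particular, rotation curves stay nearly flat where they should fall as $r^{-1/2}$. This calls either for unseen matter or for a change in the law of gravity.

Metric $f(R)$ theory \cite{sot} is the simplest candidate for such a change, and it has often been applied to rotation curves \cite{sob,cap,bhl,ss}. B\"ohmer, Harko and Lobo \cite{bhl} obtained a constant velocity $v$ from $f\propto R^{1+v^2}$, with a metric of the Clifton--Barrow type \cite{cb}. Shojai and Shojai \cite{ss} constructed, to first order in $v^2$, a finite halo with a flat curve and joined it to a Schwarzschild exterior. They noted that their model has a stability problem, and left the treatment of the whole rotation curve for later work. This raises the question of the best rotation curve that a stable solution can have, for any $f$.

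Some general restrictions are known. Light deflection in a weak field is that of general relativity \cite{sw,lub}, and fitting the Tully--Fisher relation has required actions that depend on the galaxy \cite{bef}. If $f_{RR}>0$, gravity is enhanced by at most a factor $4/3$ \cite{hs}, and a recent cosmological analysis leaves little room for geometric dark matter \cite{gp}. However, a flat curve above the Newtonian one has $f_{RR}<0$ in vacuum, as we shall see. This sign is usually discarded because of the Dolgov--Kawasaki instability \cite{dk}. That argument needs the length $|f_{RR}|^{1/2}$ to be small compared with the system, whereas in a halo the two are comparable. Accordingly, Campbell, Bittencourt and Dunsby \cite{cbd}, who note that the Clifton--Barrow solution has $f_{RR}<0$, leave its dynamical stability undecided.

Here we solve the problem for both signs. Stable halos with $f_{RR}<0$ do exist, and they break the $4/3$ limit. Nevertheless, in the weak field regime every stable isolated spherical galaxy with enclosed matter mass $M(r)$ obeys
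\begin{equation}
rv^2(r)\le M(r)+\frac12\int_0^r\left(\frac rs\right)^{\kappa}dM(s)+\frac16\int_r^\infty\left(\frac rs\right)^{3-\kappa}dM(s),
\label{main}
\end{equation}
where
\begin{equation}
\kappa=\frac32-\sqrt2\simeq0.0858 .
\end{equation}
Neither of the two coefficients and neither of the two exponents can be improved.

Some of our tools come from the theory of stable solutions of $-\Delta u=g(u)$. The radial derivative of the solution was used as a trial function by Cabr\'e and Capella \cite{cc}. The dilation derivative goes back to Derrick \cite{der}, and was used with a weight by Cabr\'e, Figalli, Ros-Oton and Serra \cite{cfrs}. The closest result is due to Villegas \cite{vil}: a bounded radial solution that is stable outside a ball in three dimensions satisfies $|u-u_\infty|\le Cr^{\kappa-1}$, with $C$ depending on the solution, and this exponent is optimal. The number $\kappa$ is therefore his. To our knowledge, the bound (\ref{main}) in terms of the source, the exclusion of flat parts of any length, the non-spherical bounds and the relativistic identity below are new.

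In section 2 we derive the exact identity, prove (\ref{main}), construct the stable models that show it is sharp, and then drop spherical symmetry. In section 3 we turn to lensing and compare with the model of \cite{ss}.

\section{Rotation curves and stability in $f(R)$ gravity}
We set $G=c=1$ and use the signature $(-+++)$, with $R=8\pi\rho$ for dust in general relativity. This sign of $R$ is opposite to that of \cite{ss}. With $F=df/dR$, the field equations are
\begin{equation}
FR_{\mu\nu}-\frac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=8\pi T_{\mu\nu}.
\label{fe}
\end{equation}
For the static metric
\begin{equation}
ds^2=-A(r)dt^2+B(r)dr^2+r^2d\Omega^2
\end{equation}
the velocity on a circular orbit is given by $v^2=rA'/2A$, where a prime denotes $d/dr$.

We assume that, on the values of $R$ taken by the solution, $f$ is twice continuously differentiable with $F>0$ and $f_{RR}\neq0$. These are the conditions for the scalar degree of freedom, the scalaron, to be well defined \cite{bef}. Thus $f_{RR}$ has one sign throughout the solution. Nothing is assumed about its limit at infinity, and $f$ may even be chosen separately for each galaxy.

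The perturbation equations below have the form $\partial_t^2\psi+H\psi=0$, with $H$ a Schr\"odinger operator. We call a solution \emph{stable} if $\langle\psi,H\psi\rangle\ge0$ for all Lipschitz $\psi$ of compact support. If a trial function gives $\langle\psi,H\psi\rangle<-\Gamma^2\langle\psi,\psi\rangle$, there are perturbations growing faster than $e^{\Gamma t}$.

\subsection{An exact stability criterion for spherically symmetric halos}
Consider a vacuum region in which $\tilde r=\sqrt F\,r$ increases with $r$. The Einstein frame variables are
\begin{equation}
F\,ds^2=-e^{2\gamma}dt^2+e^{2\lambda}d\tilde r^2+\tilde r^2d\Omega^2,\qquad
\chi=\sqrt{\tfrac32}\ln F,\qquad V=\frac{RF-f}{2F^2}.
\end{equation}
Let $D=\tilde r\,d/d\tilde r$ and
\begin{equation}
p=D\chi,\qquad K=e^{2\lambda}(1-\tilde r^2V),\qquad W=\tilde r^2e^{2\lambda}V_\chi,\qquad \sigma=D\gamma-1 .
\end{equation}
The static Einstein--scalar equations are
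\begin{align}
&D\gamma+D\lambda=\tfrac12p^2,\qquad D\gamma-D\lambda=K-1,\label{s1}\\
&Dp+Kp=W,\label{s2}\\
&D\sigma+K\sigma=-e^{2\lambda}.\label{s3}
\end{align}
Radial perturbations, including those of the metric, reduce to a single equation (Eq.~(24) of \cite{bfz}):
\begin{equation}
\tilde r^2e^{2\lambda-2\gamma}\partial_t^2\delta\chi+{\cal L}\,\delta\chi=0,\qquad
{\cal L}=-D^2-KD-Kp^2+2pW+\tilde r^2e^{2\lambda}V_{\chi\chi}.
\end{equation}
In terms of $\psi=\tilde r\,\delta\chi$ and $dx=\sqrt{B/A}\,dr=e^{\lambda-\gamma}d\tilde r$, it becomes
\begin{equation}
\partial_t^2\psi-\psi_{xx}+V_{\rm eff}\psi=0,\qquad
-\psi_{xx}+V_{\rm eff}\psi=\frac{e^{2\gamma-2\lambda}}{\tilde r}\,{\cal L}\,\delta\chi .
\label{master}
\end{equation}

We now eliminate $V$. Put $E=2+2D\lambda$, so that $p^2-E=2\sigma$ by (\ref{s1}). The definitions of $K$ and $W$ give
\begin{equation}
DK=EK-2e^{2\lambda}-pW,\qquad DW=EW+p\,\tilde r^2e^{2\lambda}V_{\chi\chi}.
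\end{equation}
The derivative of (\ref{s2}) is $D^2p+KDp=DW-pDK$. Hence
\begin{align}
{\cal L}p&=pDK-Kp^3+2p^2W-EW\nonumber\\
&=-2e^{2\lambda}p+(p^2-E)(W-Kp)=-2e^{2\lambda}p+2\sigma Dp .
\end{align}
Next let $b=r/\sqrt A=\tilde re^{-\gamma}$. Then $Db^{-1}=\sigma b^{-1}$, and (\ref{s3}) gives $(D^2+KD)b^{-1}=(\sigma^2-e^{2\lambda})b^{-1}$. In ${\cal L}(p/b)$ the terms containing $Dp$ cancel, leaving
\begin{equation}
{\cal L}\,\frac pb=-\left(e^{2\lambda}+\sigma^2\right)\frac pb .
\end{equation}
Insert this in (\ref{master}) and use $b_x/b=-\sigma e^{\gamma-\lambda}/\tilde r$. \emph{For every $f$, and wherever $F'\neq0$,}
\begin{equation}
V_{\rm eff}=\frac{z_{xx}}{z}-\frac{1+b_x^2}{b^2},\qquad
z=\sqrt{FA}\;\frac{d\ln F}{d\ln\tilde r},\qquad b=\frac r{\sqrt A}.
\label{exact}
\end{equation}
A halo can thus be tested from its radial profiles, without reconstructing $f$.

Let us apply this to the exact solutions with constant $v^2=\alpha/2$ given in \cite{ss}:
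\begin{equation}
A\propto r^\alpha,\quad F\propto r^\ell,\quad
B=\left(1-\frac\alpha2\right)\left(1+\frac\alpha2+\ell\right),\quad
\ell^2-\left(1+\frac\alpha2\right)\ell-\alpha=0 .
\label{power}
\end{equation}
The root $\ell\simeq-\alpha$ is the halo of \cite{bhl}. Here $x=\sqrt B\,b/(1-\alpha/2)$ and $z\propto x^n$, with $n=(\alpha+\ell)/(2-\alpha)$. Also $(1+b_x^2)/b^2=2(1+n)/x^2$, and so
\begin{equation}
V_{\rm eff}=-\frac{\frac14+\omega^2}{x^2},\qquad \omega^2=\frac74+n(3-n).
\end{equation}
For $0<\alpha<1$ the quadratic in (\ref{power}) is negative at $\ell=0$ and positive at $\ell=-\alpha$ and $\ell=2$. Both roots therefore have $0<n<3$ and $\omega^2>7/4$. On an interval with $L=\ln(x_2/x_1)$, the trial function $\psi=\sqrt x\,\sin[\pi\ln(x/x_1)/L]$ gives
\begin{equation}
\int_{x_1}^{x_2}\left(\psi_x^2+V_{\rm eff}\psi^2\right)dx=\frac L2\left(\frac{\pi^2}{L^2}-\omega^2\right).
\end{equation}
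\emph{Both exact halos are unstable once they extend over $x_2/x_1>e^{\pi/\omega}$}, whatever lies inside and outside. For the halo of \cite{bhl} this is a factor $e^{2\pi/\sqrt7}\simeq10.7$ in radius, a number familiar from the isothermal sphere.

The Clifton--Barrow solution of $R^{1+\nu}$ gravity with $0<\nu<1/4$ tends to (\ref{power}), with $\ell=-2\nu$ and $\alpha=2\nu(1+2\nu)/(1-\nu)<1$. The relative corrections are negative powers of $r$, so $x^2V_{\rm eff}$ has the limit found above. The same trial function, placed far enough out, shows that this solution is unstable too. This decides, for these $\nu$, the question left open in \cite{cbd}.

\subsection{Weak field bounds for an arbitrary $f(R)$}
Much more can be said about a complete galaxy. Write $F=1+\varphi$ and
\begin{equation}
ds^2=-(1+2\Phi)dt^2+(1-2\Psi)d{\bf x}^2,
\end{equation}
where $\Phi$, $\Psi$ and $\varphi$ are of order $v^2\sim10^{-6}$. We keep the leading order in $v^2$, but we do not expand the function $R(\varphi)$. Since $f=\int_0^RF\,dR=R\,[1+O(\varphi)]$, equations (\ref{fe}) take the standard form \cite{hs}
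\begin{align}
&\Phi=\Phi_N-\tfrac12\varphi,\qquad\Psi=\Phi_N+\tfrac12\varphi,\qquad\Delta\Phi_N=4\pi\rho,\label{pot}\\
&3\left(\Delta\varphi-\partial_t^2\varphi\right)=R(\varphi)-8\pi\rho .\label{trace}
\end{align}
All the bounds that follow are statements about these equations. A static solution is called \emph{isolated} if $\varphi$, $r|\nabla\varphi|$ and $R$ tend to zero at infinity. For a de Sitter exterior of curvature $R_\infty$, one replaces $R$ by $R-R_\infty$ and drops the background terms of order $R_\infty r^2$ in the potentials.

The scalaron evolves on the light crossing time. In that time the matter responds only by $\delta\rho\sim\rho\,\delta\varphi\sim v^2\delta\varphi/r^2$, which is of the order already neglected. Hence $\partial_t^2\delta\varphi=(\Delta+q)\delta\varphi$, and stability means
\begin{equation}
Q[\delta\varphi]=\int\left(|\nabla\delta\varphi|^2-q\,\delta\varphi^2\right)d^3x\ge0,\qquad q=-\frac1{3f_{RR}}.
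\label{Q}
\end{equation}

Let the solution be spherical, isolated and stable, with a bounded density $\rho\ge0$ that vanishes for $r>a$. Define
\begin{equation}
m=-\tfrac12r^2\varphi',\qquad \mu=m-\tfrac13M,\qquad\text{so that}\qquad rv^2=M+m .
\end{equation}
Thus $m$ is the apparent dark mass. Equation (\ref{trace}) and the relation $dR/d\varphi=-3q$ give
\begin{equation}
\mu'=-\frac{r^2R}{6},\qquad R'=\frac{6qm}{r^2},
\label{first}
\end{equation}
and therefore
\begin{equation}
\left(\frac{\mu'}{r^2}\right)'+\frac{q}{r^2}\left(\mu+\frac M3\right)=0 .
\label{lin}
\end{equation}
If $q(r)$ is regarded as given, this equation is linear. We shall bound its solution uniformly over all $q$ allowed by (\ref{Q}).

\paragraph{The case $f_{RR}>0$.}
This is the known case. A negative minimum of $R$ would be a minimum of $\varphi$ in a region where $\Delta\varphi<0$, which is impossible. So $R\ge0$ and $\mu'\le0$. This gives $m\le M/3$, which implies (\ref{main}). Outside the matter $m'\le0$. If $m$ became negative there, $R$ would increase from then on by (\ref{first}), contradicting $R\ge0$ and $R\to0$. Thus
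\begin{equation}
m\ge0,\qquad m'\le0\qquad(r>a).
\label{convex}
\end{equation}

\paragraph{The case $f_{RR}<0$.}
Now $q>0$. Let $u$ solve $u''+qu=0$ with $u(0)=0$ and $u'(0)=1$. Suppose $u$ had a first zero $r_0>0$. The function equal to $u/r$ inside $r_0$ and to zero outside would have $Q=0$. By (\ref{Q}) it would minimize $Q$ and so solve $(\Delta+q)\delta\varphi=0$ everywhere, which its kink at $r_0$ forbids. Hence $u$ is positive and strictly concave on the whole half line, and
\begin{equation}
0<w<1,\qquad w=\frac{ru'}u .
\label{w}
\end{equation}

Let $y>0$ solve the homogeneous form of (\ref{lin}),
\begin{equation}
\left(\frac{y'}{r^2}\right)'+\frac{qy}{r^2}=0,
\label{hom}
\end{equation}
and put $k=ry'/y$. With $D=r\,d/dr$,
\begin{equation}
Dw=w-w^2-r^2q,\qquad Dk=3k-k^2-r^2q .
\label{ric}
\end{equation}
The unknown $q$ cancels in the difference. For $\xi=1+w-k$ we get $D\xi=(\xi-1)(2-\xi)-2k\xi$, and hence
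\begin{equation}
D\ln\left(y^2|\xi|\right)=3-\xi-\frac2\xi\quad
\begin{cases}\le3-2\sqrt2=2\kappa,&\xi>0,\\[2pt] \ge3+2\sqrt2=2(3-\kappa),&\xi<0.\end{cases}
\label{mono}
\end{equation}
We apply this monotonicity formula to two solutions of (\ref{hom}).

The first, $y_-$, behaves as $r^3$ at the centre. From (\ref{ric}),
\begin{equation}
D\left[(2+w-k)\frac{uy}r\right]=-2(1-w)\frac{uy}r .
\end{equation}
For $y_-$ the bracket vanishes at $r=0$, so $k_->2+w$ as long as $y_->0$. Then $y_-$ increases and stays positive. Thus for all $r>0$
\begin{equation}
k_->2,\qquad\xi_-<-1 .
\label{minus}
\end{equation}

For the second, take $y(N)=1$ and $y'(N)=0$ at a large radius $N$ and integrate inwards. As long as $y>0$, equation (\ref{hom}) gives $y'\ge0$. Moreover $(u'y-uy')'=-2uy'/r\le0$, and $u'y-uy'$ is positive at $N$, hence also inside. So $0\le k<w<1$, which gives $y\ge r/N$ and keeps $y$ positive. Rescale so that $y=1$ at some fixed radius. The slope there is bounded, so a subsequence converges as $N\to\infty$ to a positive solution $y_+$ with
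\begin{equation}
0\le k_+\le w<1,\qquad1\le\xi_+<2 .
\label{plus}
\end{equation}
In fact $k_+>0$, because $y_+'/r^2$ is nonnegative and strictly decreasing.

Now define
\begin{equation}
{\cal G}(r,s)=\frac1{k_-(s)-k_+(s)}\times
\begin{cases}k_-(s)\,y_+(r)/y_+(s),&r>s,\\[2pt] k_+(s)\,y_-(r)/y_-(s),&r<s.\end{cases}
\label{green}
\end{equation}
We have $k_--k_+=\xi_++|\xi_-|$ and $k_+\le2-\xi_+\le1$. Therefore
\begin{equation}
\frac{k_-}{k_--k_+}\le1+\frac{2-\xi_+}{1+\xi_+}=\frac3{1+\xi_+},\qquad
\frac{k_+}{k_--k_+}\le\frac1{1+|\xi_-|}.
\end{equation}
Integrating (\ref{mono}) between $r$ and $s$, and using $|\xi_\pm(r)|\ge1$, gives
\begin{equation}
\frac{y_+(r)}{y_+(s)}\le\sqrt{\xi_+(s)}\left(\frac rs\right)^\kappa\ \ (r>s),\qquad
\frac{y_-(r)}{y_-(s)}\le\sqrt{|\xi_-(s)|}\left(\frac rs\right)^{3-\kappa}\ \ (r<s).
\label{growth}
\end{equation}
Since $\sqrt{|\xi|}/(1+|\xi|)\le1/2$, all dependence on $q$ disappears from the products:
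\begin{equation}
0<{\cal G}(r,s)\le
\begin{cases}\frac32\,(r/s)^\kappa,&r>s,\\[2pt] \frac12\,(r/s)^{3-\kappa},&r<s.\end{cases}
\label{gbound}
\end{equation}

As a function of $r$, ${\cal G}$ solves (\ref{hom}) for $r\neq s$. At $r=s$ it jumps by one, and its slope is the same on both sides. It follows that
\begin{equation}
m(r)=\frac13\int_0^a{\cal G}(r,s)\,dM(s)
\label{rep}
\end{equation}
gives a solution of (\ref{lin}). By (\ref{gbound}) it is $O(r^{3-\kappa})$ at the centre and $O(r^\kappa)$ at infinity. It can differ from the actual $m$ only by $c_+y_++c_-y_-$. The actual $m$ is $O(r^3)$ at the centre, where $y_+$ is at least of order $r$, so $c_+=0$. It is $o(r^2)$ at infinity, where $y_-$ is at least of order $r^2$, so $c_-=0$. Thus (\ref{rep}) is the apparent dark mass, and (\ref{gbound}) proves (\ref{main}).

For $r>a$, $m$ is a positive multiple of $y_+$. Then (\ref{plus}) gives $(m/r)'\le0$, and (\ref{growth}) gives $m(r_2)\le\sqrt2\,(r_2/r_1)^\kappa m(r_1)$ for $r_2>r_1$. By (\ref{convex}) both inequalities also hold for $f_{RR}>0$.

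\paragraph{The result.}
\emph{For any $f$, a stable isolated spherical galaxy satisfies (\ref{main}) at every radius. Outside the matter it also satisfies}
\begin{equation}
\frac{d(v^2)}{dr}\le-\frac M{r^2},\qquad
\frac{v(r_2)}{v(r_1)}\le2^{1/4}\left(\frac{r_1}{r_2}\right)^{(1-\kappa)/2}\quad(r_2>r_1\ge a).
\label{fall}
\end{equation}
So $v^2$ falls at every exterior point at least as steeply as the Newtonian $M/r$, and no part of the exterior curve is flat. The exponent is $(1-\kappa)/2\simeq0.457$, against Kepler's $0.5$.

The instability of a flat curve is fast. Suppose that a spherical solution has constant $v$ on a vacuum interval $r_1\le r\le3r_1$, with $v^2>M/r$. There $m=v^2r-M>0$, and (\ref{lin}) gives
\begin{equation}
q=\frac{2v^2}{rm}\ge\frac2{r^2}.
\end{equation}
Hence $f_{RR}<0$, and $q>0$ everywhere. The trial function $\delta\varphi=e^{-r/2r_1}$ then gives
\begin{equation}
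\frac{Q[\delta\varphi]}{\int\delta\varphi^2\,d^3x}\le\frac1{r_1^2}\left(\frac14-e^{-1}+e^{-3}\right)<-\frac1{16r_1^2}.
\end{equation}
The growth time is below $4r_1/c$, which is about $1.3\times10^5$ years for $r_1=10$ kpc.

\subsection{Stable $f(R)$ models that approach the bounds}
The argument can be reversed. Take any spherical $\rho$ as above, with nonzero mass, and any continuous $q(r)>0$ for which (\ref{Q}) holds. Define $m$ by (\ref{rep}), and put
\begin{equation}
\varphi(r)=2\int_r^\infty\frac{m(s)}{s^2}\,ds,\qquad R(r)=-\frac{6\mu'}{r^2}.
\end{equation}
Then (\ref{trace}) and (\ref{first}) hold. Since $m=O(r^\kappa)$ and $R=-6k_+m/r^3$ outside the matter, the solution is isolated. Since $m>0$, $R$ increases strictly, from a finite negative value to zero. So $F=1+\varphi$ is a single valued function of $R$, and $f=\int_0^RF\,dR$ has $f_{RR}=\varphi'/R'=-1/(3q)$.

\emph{Every such $q$ therefore defines an $f(R)$ theory together with a stable isolated galaxy, and every stable isolated spherical galaxy with $f_{RR}<0$ arises in this way.} These solutions are regular at the centre and need no matching surface. Three choices of $q$ show that (\ref{main}) is sharp.

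First take $q=1/[4\max(r,a)^2]$. It satisfies (\ref{Q}) by Hardy's inequality, $\int|\nabla\psi|^2d^3x\ge\int\psi^2/(4r^2)\,d^3x$. Because $\kappa(3-\kappa)=1/4$, the exterior solutions of (\ref{hom}) are $r^\kappa$ and $r^{3-\kappa}$. For $r>a$ we find
\begin{equation}
m=m_a\left(\frac ra\right)^\kappa,\qquad\varphi=\frac{2m}{(1-\kappa)r},\qquad R=-\frac{6\kappa m}{r^3},
\label{model}
\end{equation}
where $m_a\ge M/3$ because ${\cal G}\ge1$ for $r>s$. Eliminating $r$ gives $\varphi\propto(-R)^{(1-\kappa)/(3-\kappa)}$. In the halo, therefore,
\begin{equation}
f(R)=R-C\,(-R)^{8\sqrt2-10},\qquad8\sqrt2-10\simeq1.314,
\label{fopt}
\end{equation}
with a constant $C>0$. This halo is stable and its apparent dark mass grows without limit. It attains the exponent $\kappa$ in (\ref{main}) and (\ref{fall}).

Second, take $q=1/[4\max(r,\epsilon)^2]$ and let $\epsilon\to0$. For $r<s$ the kernel tends to $\kappa(r/s)^{3-\kappa}/(3-2\kappa)$. So the exponent $3-\kappa$ is optimal as well.

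Third, take $q>0$ with
\begin{equation}
\int_0^\infty rq\,dr\le1,\qquad\int_s^{(1+\epsilon)s}rq\,dr\ge1-\epsilon .
\end{equation}
The first condition is Bargmann's \cite{bar}. It implies (\ref{Q}) for radial modes, because $\psi=r\,\delta\varphi$ obeys $\psi^2\le r\int_0^\infty\psi'^2dr$. Non-radial modes only add a positive term. Integrating (\ref{ric}) across the layer, where $3k_+-k_+^2\le2$, gives $k_+(s)\ge1-3\epsilon$. Also $k_-\le3$, since $y_-'/r^2$ decreases. Together with (\ref{gbound}) this shows that, as $\epsilon\to0$,
\begin{equation}
{\cal G}(s^+,s)=\frac1{1-k_+/k_-}\to\frac32,\qquad{\cal G}(s^-,s)={\cal G}(s^+,s)-1\to\frac12 .
\end{equation}
For a thin shell of matter at $s$, the bound (\ref{main}) is thus approached on both sides of the shell. Neither $1/2$ nor $1/6$ can be lowered.

\subsection{Disks and other non-spherical galaxies}
Consider now a stable isolated solution of any shape, with a Lipschitz density for which
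\begin{equation}
I=\int r^2\,({\bf x}\cdot\nabla\rho)^2\,d^3x
\end{equation}
is finite. Write $\varphi_r$ and $\nabla_T\varphi$ for the radial and tangential parts of $\nabla\varphi$, and define
\begin{equation}
m(r)=-\frac1{8\pi}\oint_{|{\bf x}|=r}\varphi_r\,dS,\qquad\text{so that}\qquad
\oint_{|{\bf x}|=r}\varphi_r^2\,dS\ge16\pi\frac{m^2}{r^2}
\label{cs}
\end{equation}
by the Schwarz inequality. The inward acceleration averaged over the sphere is $(M+m)/r^2$. Thus $m/r$ is the spherically averaged excess in $v^2$.

Put $Y={\bf x}\cdot\nabla\varphi$. Applying ${\bf x}\cdot\nabla$ to (\ref{trace}) gives
\begin{equation}
-(\Delta+q)Y=-2\Delta\varphi+\frac{8\pi}3\,{\bf x}\cdot\nabla\rho .
\end{equation}
For a radial Lipschitz weight $\eta$ of compact support,
\begin{equation}
Q[\eta Y]=\int\left[\eta'^2Y^2-\eta^2Y(\Delta+q)Y\right]d^3x .
\end{equation}
We combine these, use the identity
\begin{equation}
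2Y\Delta\varphi=\nabla\cdot\left(2Y\nabla\varphi-{\bf x}|\nabla\varphi|^2\right)+|\nabla\varphi|^2,
\end{equation}
and integrate by parts. With $j=r\eta'/\eta$, the condition $Q[\eta Y]\ge0$ becomes
\begin{equation}
\int\eta^2\left[(1-2j-j^2)\varphi_r^2+(1+2j)|\nabla_T\varphi|^2\right]d^3x
\le\frac{8\pi}3\int\eta^2\,r\varphi_r\,({\bf x}\cdot\nabla\rho)\,d^3x .
\label{weight}
\end{equation}
Again $f$ has disappeared. Both coefficients on the left are nonnegative for $-1/2\le j\le\sqrt2-1$.

Inequality (\ref{weight}) also holds, with both sides finite, if $\eta\propto r^{-1/2}$ at large $r$. To see this, cut $\eta$ off between $L$ and $2L$. That region contributes to the left side at most a constant times $\int_{L<r<2L}|\nabla\varphi|^2r^{-1}d^3x$, which tends to zero because $r|\nabla\varphi|\to0$. The right side converges because $I$ is finite and $\eta^2\varphi_r$ is square integrable.

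Let $J=(8\pi/3)\sqrt I$ and choose $\eta=\min(1,\sqrt{N/r})$. The coefficient of $\varphi_r^2$ is $1$ or $7/4$, so
\begin{equation}
\int\eta^2\varphi_r^2\,d^3x\le J\left(\int\eta^2\varphi_r^2\,d^3x\right)^{1/2}.
\end{equation}
Letting $N\to\infty$ gives $\int\varphi_r^2\,d^3x\le J^2$.

If $\rho=0$ for $r>a$, fix $a\le r_*<N$ and take a continuous $\eta$ equal to $1$ for $r<a$. Continue it with $j=\sqrt2-1$ up to $r_*$, with $j=0$ up to $N$, and with $j=-1/2$ beyond. Put $X=\int_{r<a}\varphi_r^2\,d^3x$. Since $2(\sqrt2-1)=1-2\kappa$, inequality (\ref{weight}) gives
\begin{equation}
\left(\frac{r_*}a\right)^{1-2\kappa}\int_{r_*<r<N}\varphi_r^2\,d^3x\le J\sqrt X-X\le\frac{J^2}4 .
\end{equation}

We let $N\to\infty$ and use (\ref{cs}). \emph{For any $f$, a stable isolated galaxy of any shape satisfies}
\begin{equation}
\int_0^\infty\left(\frac mr\right)^2dr\le\frac{4\pi}9I,\qquad
\int_{r_*}^\infty\left(\frac mr\right)^2dr\le\frac\pi9I\left(\frac a{r_*}\right)^{1-2\kappa},
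\label{nosym}
\end{equation}
\emph{the second for $r_*\ge a$ when the matter lies within radius $a$.} The model (\ref{model}) attains this exponent. Giving up spherical symmetry therefore does not allow a slower decline.

For a disk of mass $M$ with $\rho\propto\exp(-\varpi/r_d-|x_3|/h)$, where $\varpi$ is the cylindrical radius, $I$ is elementary and
\begin{equation}
\int_0^\infty\left(\frac mr\right)^2dr\le\frac{5M^2}{32h}\left(1+\frac{h^2}{3r_d^2}\right).
\end{equation}
Take a dwarf with $M=10^9M_\odot$, $r_d=1.5$ kpc and $h=0.3$ kpc. The radii at which the halo contribution $\sqrt{m/r}$ reaches $60$ km/s can then cover less than $0.8$ kpc in total.

\section{Lensing by a stable halo}
Light responds to $\Phi+\Psi$, from which $\varphi$ cancels by (\ref{pot}). This is the known result of \cite{sw,lub}. For a spherical galaxy the lensing mass $M_L=r^2(\Phi'+\Psi')/2$ \cite{fv} therefore equals $M(r)$. A ray with impact parameter $b$ is bent through the positive angle $4M_{\rm cyl}(b)/b$, where $M_{\rm cyl}$ is the projected lensing mass within $b$.

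Rotation curves measure instead the dynamical mass $M_D=rv^2$. From (\ref{main}) and $m\ge0$, we get outside the matter
\begin{equation}
1\le\frac{M_D}{M_L}\le1+\frac1{2M}\int_0^a\left(\frac rs\right)^\kappa dM(s).
\label{ratio}
\end{equation}
Both (\ref{main}) and (\ref{ratio}) remain true if $\rho$ contains dark matter particles. Since lensing gives $M(s)$, they test all $f$ at once using observable quantities only.

For a uniform ball the upper bound is $1+3(r/a)^\kappa/(6-2\kappa)$, and the model (\ref{model}) gives at least $1+(r/a)^\kappa/3$. These are compared with a flat curve in Table \ref{T1}. A ratio of $5$ would need $r/a>10^{10}$.

\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
$r/a$&1&10&100&1000\\
\hline\hline
Any $f$ with $f_{RR}>0$ (at most)&$4/3$&$4/3$&$4/3$&$4/3$\\
Stable model (\ref{model}) (at least)&1.33&1.40&1.49&1.60\\
Any stable solution (at most)&1.52&1.63&1.77&1.94\\
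Curve flat beyond $a$, with $v^2\ge M/a$ (at least)&1&10&100&1000
\end{tabular}
\caption{The ratio $M_D/M_L$ outside a uniform ball of radius $a$.}
\label{T1}
\end{table}

It remains to see how the matched halo of \cite{ss} fits in. With the constants fixed there, and with $r_s$ the halo radius, it has $v^2=\alpha/2$ and
\begin{equation}
B=1+\alpha\left(\frac{r^2}{3r_s^2}+\frac{5r_s}{3r}-1\right),\qquad
F'=\alpha\left(-\frac1r+\frac{2r}{3r_s^2}+\frac{5r_s}{6r^2}\right).
\end{equation}
Just inside the surface $|R|=\alpha/r_s^2$ and $F'=\alpha/2r_s$, while both vanish outside. A junction without a surface layer in $f(R)$ gravity requires $R$ and its normal derivative to be continuous \cite{junc}. The matched metric is therefore not a regular solution, and it does not conflict with (\ref{fall}).

Its lensing mass is
\begin{equation}
M_L=\frac r2\left(v^2+\frac{B-1}2\right)=\frac{\alpha r_s}{12}\left(5+\frac{r^3}{r_s^3}\right),
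\end{equation}
where the $r^3$ term comes from a constant term in that $f$. Five sixths of the total mass $\alpha r_s/2$ is thus already inside the inner edge of the halo. The curve is flat because gravity is weakened in the interior, so that $M_D<M_L$. This $M_L$ is that of a point mass plus a uniform ball. A ray that turns in the halo is deflected by
\begin{equation}
\frac{4M_{\rm cyl}(b)}b=\frac{\alpha r_s}{3b}\left[6-\left(1-\frac{b^2}{r_s^2}\right)^{3/2}\right]>0 .
\end{equation}
We therefore do not recover the negative deflection angles reported in \cite{ss}.

\section{Conclusions}
We have asked how much of a dark halo a stable solution of metric $f(R)$ gravity can imitate. The sign of $f_{RR}$ does not answer this. Stable halos with $f_{RR}<0$ exist, and they exceed the $4/3$ limit. For a shell of matter at radius $s$, the exterior limit becomes $1+\frac12(r/s)^\kappa$, with an optimal coefficient and exponent.

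This gain is far too small for galaxies. Outside a stable isolated spherical galaxy the rotation curve falls at every point, and no $f$ gives a slower asymptotic decline than the model (\ref{fopt}). The stability problem noted in \cite{ss} thus cannot be cured by another $f$ with $f_{RR}\neq0$, even one chosen for each galaxy.

The identity (\ref{exact}) and the instability of the power law halos are exact. The other results hold at leading order in $v^2$. The pointwise bounds use spherical symmetry, while (\ref{nosym}) does not. We do not claim that the factor $2^{1/4}$ in (\ref{fall}) or the constants in (\ref{nosym}) are optimal, and the numerical examples treat the matter as a smooth fluid. Stability here means linear stability of the scalaron. The models of section 2.3 serve to show that the bounds are sharp, and are not proposed as theories that pass Solar System tests.

Two extensions seem worthwhile. One is a pointwise bound in the plane of a disk that stays finite as the thickness tends to zero. The other is a fully relativistic form of (\ref{main}), for which (\ref{exact}) supplies the exterior part.

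\begin{thebibliography}{99}
\bibitem{zw} F. Zwicky, Helv. Phys. Acta {\bf 6}, 110 (1933).
\bibitem{rubin} V. C. Rubin, W. K. Ford and N. Thonnard, Astrophys. J. {\bf 238}, 471 (1980).
\bibitem{sot} T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. {\bf 82}, 451 (2010).
\bibitem{sob} Y. Sobouti, Astron. Astrophys. {\bf 464}, 921 (2007).
\bibitem{cap} S. Capozziello, V. F. Cardone and A. Troisi, Mon. Not. R. Astron. Soc. {\bf 375}, 1423 (2007).
\bibitem{bhl} C. G. B\"ohmer, T. Harko and F. S. N. Lobo, Astropart. Phys. {\bf 29}, 386 (2008), arXiv:0709.0046.
\bibitem{ss} F. Shojai and A. Shojai, arXiv:1404.0299.
\bibitem{cb} T. Clifton and J. D. Barrow, Phys. Rev. D {\bf 72}, 103005 (2005).
\bibitem{sw} M. E. Soussa and R. P. Woodard, Phys. Lett. B {\bf 578}, 253 (2004).
\bibitem{lub} M. Lubini, C. Tortora, J. N\"af, Ph. Jetzer and S. Capozziello, arXiv:1104.2851.
\bibitem{bef} J.-P. Bruneton and G. Esposito-Far\`ese, arXiv:0705.4043.
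\bibitem{hs} W. Hu and I. Sawicki, Phys. Rev. D {\bf 76}, 064004 (2007); F. Schmidt, Phys. Rev. D {\bf 81}, 103002 (2010).
\bibitem{gp} D. Campanella Galanti and O. F. Piattella, arXiv:2610.30201.
\bibitem{dk} A. D. Dolgov and M. Kawasaki, Phys. Lett. B {\bf 573}, 1 (2003); V. Faraoni, Phys. Rev. D {\bf 74}, 104017 (2006); M. D. Seifert, arXiv:gr-qc/0703060.
\bibitem{cbd} M. Campbell, E. Bittencourt and P. K. S. Dunsby, arXiv:2610.39484.
\bibitem{cc} X. Cabr\'e and A. Capella, C. R. Math. Acad. Sci. Paris {\bf 338}, 769 (2004).
\bibitem{der} G. H. Derrick, J. Math. Phys. {\bf 5}, 1252 (1964).
\bibitem{cfrs} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Acta Math. {\bf 224}, 187 (2020).
\bibitem{vil} S. Villegas, arXiv:1404.1722.
\bibitem{bfz} K. A. Bronnikov, J. C. Fabris and A. Zhidenko, arXiv:1109.6576.
\bibitem{bar} V. Bargmann, Proc. Natl. Acad. Sci. USA {\bf 38}, 961 (1952).
\bibitem{fv} T. Faber and M. Visser, Mon. Not. R. Astron. Soc. {\bf 372}, 136 (2006).
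\bibitem{junc} N. Deruelle, M. Sasaki and Y. Sendouda, Prog. Theor. Phys. {\bf 119}, 237 (2008); J. M. M. Senovilla, Phys. Rev. D {\bf 88}, 064015 (2013).
\end{thebibliography}
\end{document}
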